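\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\mmse}{{\rm mmse}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{The Sum-Rate of the Vector Gaussian CEO Problem\\ with Noisy Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the vector Gaussian CEO problem under a covariance distortion constraint. The outer bound of Ekrem and Ulukus reaches the Berger-Tung sum-rate only when this constraint is met with equality, and in the remaining cases structured codes can beat the Berger-Tung scheme. Here, we find the exact minimum sum-rate for noisy agents, with no equality requirement. If every agent has signal-to-noise ratio (SNR) at most $s\leq10^{-3}$, the Gaussian Berger-Tung scheme is optimal, in any dimension and for any number of agents, at all distortion matrices up to $10^{-3}/s$ times the smallest feasible one. With at most $10^{-3}/s^2$ agents, it is optimal at every distortion matrix. Next, we show that this range is sharp up to a constant factor: for small $s$, the scheme can be strictly suboptimal with $10^5/s^2$ agents, even with time-sharing. The converse follows from a new lower bound that holds at all SNRs. This bound improves on the Ekrem-Ulukus bound whenever the latter misses the Berger-Tung sum-rate, and its gap is $O(1/L)$ for $L$ agents of bounded SNR and distortion of order $1/L$. We extend the exact result to weighted sum-rates and to weakly correlated multi-terminal sources.
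\end{abstract}

\section{Introduction}

In the vector Gaussian CEO problem, $L$ agents observe a Gaussian vector through independent linear Gaussian channels. Each agent compresses its own observations, and a central unit estimates the vector from the $L$ messages, subject to a bound on the error covariance matrix. The standard scheme is that of Berger and Tung~\cite{Tung} with Gaussian test channels, i.e., quantization followed by binning. The basic question is when this scheme is optimal.

The CEO problem originates in~\cite{BZV}, and its scalar Gaussian version in~\cite{VB}. For a scalar source, the Berger-Tung scheme gives the whole rate-distortion region~\cite{Oohama05,PTR}. For a vector source, outer bounds are obtained in~\cite{TV,Oohama10,WC13}, by Ekrem and Ulukus~\cite{EU}, who evaluate the bound of~\cite{WA} by means of the Fisher information, and by Wang and Chen~\cite{WC14}. These bounds are tight under matching conditions, notably at high resolution. Related exact results cover two scalar terminals~\cite{WTV}, certain $L$-terminal sum-rates~\cite{WCW}, the one-helper problem~\cite{RW}, and the logarithmic loss~\cite{UAZ}.

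The obstacle in the vector case is that the Berger-Tung scheme usually describes some directions of the source more accurately than required, and pays for this in rate. A converse has to show that no code can avoid this payment. Sometimes a code can: the lattice scheme of Krithivasan and Pradhan~\cite{KP} conveys the difference of two strongly correlated observations without conveying the observations. Optimality of the Gaussian scheme for all models was nevertheless asserted in the preprint~\cite{EU2} for the sum-rate, and in~\cite{XW} under a trace constraint. The example in Section~\ref{sec:counter} shows that both statements need a restriction on the model, and we use neither.

In this paper, we show that the payment is unavoidable when each agent is noisy. This gives the exact sum-rate under an explicit condition on the SNRs and the distortion matrix. The condition involves an absolute constant, and it permits any dimension, any number of agents, and an arbitrarily large total SNR. We obtain this result from a family of lower bounds that interpolates between the bound of~\cite{EU} and the Berger-Tung sum-rate. The proof shows that a code which estimates the source well must let the central unit nearly recover the quantization codeword of every agent, although a general code has no such codewords to begin with.

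Next, we show that the condition cannot be relaxed by more than a constant factor. Beyond it, quantizing pairs of samples in different bases beats the single-letter Gaussian scheme, however noisy the agents are. We do not determine the entire rate-distortion region. Our exact results cover the sum-rate and those tangent hyperplanes whose weights are not too unbalanced.

\section{Problem Statement and the Main Result}

The source is i.i.d.\ over time with law $\cN(0,K_X)$ on $\mathbb{R}^M$, where $K_X\succ0$. Agent $\ell$ observes
\begin{align}
Y_\ell=H_\ell X+N_\ell,\qquad \ell=1,\ldots,L \label{model}
\end{align}
where the $H_\ell$ are non-zero matrices, and the $N_\ell$ are standard Gaussian vectors, independent of each other, of the source, and over time. The model $Y_\ell=X+N_\ell$ with noise covariance $\Sigma_\ell$ corresponds to $H_\ell=\Sigma_\ell^{-1/2}$. Logarithms are natural.

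Agent $\ell$ sends a message $U_\ell=f_\ell(Y_\ell^n)$ that takes at most $e^{nR_\ell}$ values. We write $U=(U_1,\ldots,U_L)$, and $\mmse(\cdot|\cdot)$ for the error covariance matrix of the conditional mean. The region $\mathcal{R}(D)$ is the closure of the set of rate tuples for which there are codes with
\begin{align}
D_n=\frac1n\sum_{i=1}^n\mmse(X_i|U)\preceq D+o(1)I
\end{align}
and $R_{\rm sum}(D)$ is the minimum of $\sum_\ell R_\ell$ over $\mathcal{R}(D)$. We assume only that
\begin{align}
D\succ D_{\min}=\Big(K_X^{-1}+\sum_\ell H_\ell^\top H_\ell\Big)^{-1}
\end{align}

Gaussian test channels are described by tuples $B=(B_1,\ldots,B_L)$ with $0\preceq B_\ell\prec I$. We set
\begin{align}
J(B)=K_X^{-1}+\sum_\ell H_\ell^\top B_\ell H_\ell,\qquad r(B_\ell)=-\frac12\log|I-B_\ell|
\end{align}
and let $\cB(D)$ be the set of tuples with $J(B)\succeq D^{-1}$. The Berger-Tung scheme attains the distortion $J(B)^{-1}$ at the sum-rate $\frac12\log|K_XJ(B)|+\sum_\ell r(B_\ell)$; see~\cite[Section 7]{EU}, where $B_\ell$ is written as $I-D_\ell$. Hence,
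\begin{align}
R_{\rm sum}(D)\leq R_{\rm BT}(D)=\min_{B\in\cB(D)}~\frac12\log|K_XJ(B)|+\sum_\ell r(B_\ell) \label{BT}
\end{align}

The SNR of agent $\ell$ is $s_\ell=\|H_\ell K_XH_\ell^\top\|_{\rm op}$. Our main result is the following theorem.

\begin{Theo}\label{thm:exact}
Let $s=\max_\ell s_\ell\leq10^{-3}$. Then, $R_{\rm sum}(D)=R_{\rm BT}(D)$ in each of the following cases.
\begin{itemize}
\item[(a)] $L$ is arbitrary, and $D\preceq(10^{-3}/s)D_{\min}$.
\item[(b)] $D$ is arbitrary, and $\sum_\ell s_\ell^2\leq10^{-3}$.
\end{itemize}
\end{Theo}

We deduce Theorem~\ref{thm:exact} from a lower bound that applies to every model. For $Q\succeq0$, let
\begin{align}
R_Q(D)=\min_{B\in\cB(D)}~\frac12\log\frac{|K_X|}{|D|}+\sum_\ell r(B_\ell)+\frac12\log\frac{|J(B)+Q|}{|D^{-1}+Q|} \label{RQ}
\end{align}
so that $R_0=R_{\rm BT}$. Let $s_\ell(Q)=\|H_\ell(K_X^{-1}+Q)^{-1}H_\ell^\top\|_{\rm op}$. We call $Q$ \emph{$\eps$-admissible} if
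\begin{align}
\max_\ell s_\ell(Q)\leq\eps\quad\textrm{and}\quad\sum_\ell s_\ell(Q)H_\ell^\top H_\ell\preceq\eps\,(J(B)+Q)\quad\textrm{for all }B\in\cB(D) \label{adm}
\end{align}
Every sufficiently large $Q$ is admissible. To check (\ref{adm}), it suffices to replace $J(B)$ by either of its lower bounds $D^{-1}$ and $K_X^{-1}$.

\begin{Theo}\label{thm:outer}
For every model (\ref{model}) and every $10^{-3}$-admissible $Q$, we have
\begin{align}
R_{\rm sum}(D)\geq R_Q(D)\geq R_{\rm BT}(D)-\frac12\log|I+QD| \label{outer}
\end{align}
\end{Theo}

The second inequality in (\ref{outer}) follows from $|J(B)+Q|\geq|J(B)|$. The first is proved in Sections~\ref{sec:proof} and~\ref{sec:prop}. Theorem~\ref{thm:exact} is the case $Q=0$. Indeed, under (a) we have $\sum_\ell s_\ell H_\ell^\top H_\ell\preceq sD_{\min}^{-1}\preceq10^{-3}D^{-1}$, and under (b) the order $H_\ell^\top H_\ell\preceq s_\ell K_X^{-1}$ gives $\sum_\ell s_\ell H_\ell^\top H_\ell\preceq10^{-3}K_X^{-1}$. We have not optimized the constant.

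\section{Ekrem-Ulukus Outer Bound}

For $D\preceq K_X$, the sum-rate bound of~\cite{EU} is (\ref{RQ}) without its last term. We denote it by $R_\infty(D)$, since that term vanishes as $Q$ grows.

\begin{Cor}
If $R_\infty(D)<R_{\rm BT}(D)$, then $R_\infty(D)<R_Q(D)$ for every $Q\succeq0$.
\end{Cor}

To see this, we note that the last term of (\ref{RQ}) is non-negative, and is zero only if $J(B)=D^{-1}$. If $R_Q=R_\infty$, a minimizer of (\ref{RQ}) therefore satisfies $J(B)=D^{-1}$, and using it in (\ref{BT}) gives $R_{\rm BT}=R_\infty$.

Next, we show that the new bound closes the gap for many agents at any SNR.

\begin{Cor}\label{cor:many}
If $\|H_\ell\|_{\rm op}\leq h$ for all $\ell$, and $D\preceq\kappa D_{\min}$, then
\begin{align}
0\leq R_{\rm BT}(D)-R_{\rm sum}(D)\leq500\,\kappa h^2\,\tr D
\end{align}
In particular, for fixed $K_X$ and $h$, the gap tends to zero as $L\rightarrow\infty$ if $\|D\|_{\rm op}=o(L^{-1/2})$, and it is $O(1/L)$ if $\|D\|_{\rm op}=O(1/L)$.
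\end{Cor}

Here, we take $Q=10^3\kappa h^2I$. Then $s_\ell(Q)\leq10^{-3}/\kappa$ and $\sum_\ell H_\ell^\top H_\ell\preceq\kappa D^{-1}$, so $Q$ is admissible. The last claim follows by choosing $\kappa=\|D\|_{\rm op}(\|K_X^{-1}\|_{\rm op}+Lh^2)$.

The gap left by $R_\infty$ does not vanish in this limit. Consider $k<M(M+1)/2$ types of scalar agents, with $N$ agents of each type and $H_\ell\in\{h_1^\top,\ldots,h_k^\top\}$. Let $D=D_0/N$, where $0\prec D_0^{-1}\prec\sum_jh_jh_j^\top$, and where $D_0^{-1}$ is outside the span of the $h_jh_j^\top$, as almost every matrix is. For large $N$, the matrix $(J(B)-D^{-1})/N$ is then bounded away from zero on $\cB(D)$, and hence so is $R_{\rm BT}-R_\infty$.

\section{Block Quantization and a Counter-Example}\label{sec:counter}

By Theorem~\ref{thm:exact}, the Berger-Tung sum-rate is optimal for all models with at most $10^{-3}/s^2$ agents of SNR $s\leq10^{-3}$. The next theorem shows that the order $1/s^2$ is exact.

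\begin{Theo}\label{thm:counter}
For every sufficiently small $s$, there are a model with $M=4$ and $L\leq10^5/s^2$ scalar agents of SNR $s$, and a matrix $D\preceq K_X$, for which $R_{\rm sum}(D)$ is at least $0.05$ nats below the Gaussian Berger-Tung sum-rate with time-sharing.
\end{Theo}

In this model, $D\preceq K_X\preceq(1+10^5/s)D_{\min}$. Hence, the order $1/s$ in Theorem~\ref{thm:exact}(a) is exact as well.

To prove Theorem~\ref{thm:counter}, we take $K_X=I$ and $D={\rm diag}(\frac15,\frac15,1,1)$. Let $u_{i1},u_{i2}$ be orthonormal eigenvectors of $S_i$, where
\begin{align}
S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\end{align}
Let $e_1,e_2$ be the standard basis of $\mathbb{R}^2$. For each of the eight vectors $w=(e_i,\pm u_{ij})\in\mathbb{R}^4$, there are $N=\lceil10^4/s^2\rceil$ agents with $H_\ell=\sqrt{s/2}\,w^\top$.

First, we bound the Berger-Tung scheme. Every $J=J(B)$ has the form $I+\sum_wq_www^\top$ with $q_w\geq0$. Since $r(b)\geq b/2$, we have $\sum_\ell r(B_\ell)\geq\sum_wq_w/s=(J_{11}+J_{22}-2)/s$. Let
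\begin{align}
\phi(q)=\sum_{i=1}^2\big(J_{ii}+25(J^{-1})_{ii}-10\big)
\end{align}
As $(J^{-1})_{ii}\geq1/J_{ii}$, we have $\phi\geq0$. Under time-sharing, the average of $(J^{-1})_{11}+(J^{-1})_{22}$ is at most $2/5$, so the sum-rate is at least
\begin{align}
\frac8s+\inf_{q\geq0}\Big(\frac{\phi(q)}s+\frac12\log|J|\Big) \label{ts}
\end{align}
If $\phi(q)=0$, then $J$ is block diagonal with blocks $5I$ and $5I+x_1S_1+x_2S_2$, where $|x_i|\leq2$. Thus, $|J|=25(25-x_1^2-x_2^2)\geq425$. Since $\phi$ is continuous and tends to infinity with $q$, and $|J|\geq1$, compactness shows that (\ref{ts}) is at least $8/s+\frac12\log425-o(1)$ as $s\rightarrow0$.

Next, we group the samples in pairs. An agent of type $(e_i,\pm u_{ij})$ projects its pair of observations on $u_{ij}$, and uses a Gaussian test channel with $b=4/(Ns)$ for this projection. The inverse error covariance of a pair of source vectors is $I+2\sum_www^\top\otimes u_{ij}u_{ij}^\top$. It is block diagonal with blocks
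\begin{align}
5I_4\qquad\textrm{and}\qquad5I_4+2S_1\otimes S_1+2S_2\otimes S_2
\end{align}
and the second block has eigenvalues $9,5,5,1$. Hence, the distortion constraint holds and the determinant is $375^2$. Applying the Berger-Tung scheme to pairs gives
\begin{align}
R_{\rm sum}(D)\leq\frac12\log375-2N\log(1-b)\leq\frac8s+\frac12\log375+\frac{32}{Ns^2}
\end{align}
Since $\frac12\log(425/375)-0.0032>0.059$, Theorem~\ref{thm:counter} follows.

The example also works under a trace constraint. If the last two source coordinates are scaled by $\eta$ and the trace is limited to $2/5+2\eta^2$, the bound (\ref{ts}) decreases by only $50\eta^2/s$. The gap also survives a small perturbation that gives every $H_\ell$ full column rank, because $J(B)$ is continuous in the $H_\ell$, uniformly in $B$. The gain comes from the non-commutativity of $S_1$ and $S_2$, as in the violation of the CHSH inequality~\cite{CHSH}. For multi-letter gains of a different kind, with discrete sources, see~\cite{SP}.

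\section{Proof of Theorem~\ref{thm:outer}}\label{sec:proof}

For random vectors $V,W$ and a random variable $F$, we write
\begin{align}
\|V\|^2=\E[V^\top V],\quad\langle V,W\rangle_F=\E\big[(V-\E[V|F])^\top(W-\E[W|F])\big],\quad\|V\|_F^2=\langle V,V\rangle_F
\end{align}
Thus, $\|V\|_F^2=\tr\,\mmse(V|F)$. The \emph{score} of $G$ given $F$ is the gradient of the conditional log-density, evaluated at $G$.

\subsection{Background}

The first three lemmas are standard. The densities to which we apply them are built from Gaussian densities and Gaussian convolutions of indicator functions. They are smooth and positive, and have square-integrable scores.

\begin{Lem}[Integration by parts]\label{lem:score}
Let $\rho$ be the score of a square-integrable vector $\zeta$ given $F$. Then, $\E[\rho|F]=0$ and $\E[\rho\zeta^\top]=-I$. If $G=P\zeta$ and $PT=I$ for matrices $P,T$, the score of $G$ given $F$ is $\E[T^\top\rho|G,F]$.
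\end{Lem}

\begin{Lem}\label{lem:lsi}
If $G$ has law $P$ and score $\rho$, then
\begin{align}
\tfrac12\|\Sigma^{-1/2}(\E G-m)\|^2\leq\KL\big(P\,\|\,\cN(m,\Sigma)\big)\leq\tfrac12\|\Sigma^{1/2}\rho+\Sigma^{-1/2}(G-m)\|^2
\end{align}
\end{Lem}
The lower bound holds for every $P$, by the variational formula for the divergence with linear test functions. The upper bound is the logarithmic Sobolev inequality~\cite{Gross}.

\begin{Lem}[Gebelein's inequality, see \cite{Janson}]\label{lem:geb}
Let $(X,Z)$ be jointly Gaussian, with $X$ standard and $\mmse(X|Z)\succeq(1-c)I$. Then, $\|\E[f(Z)|X]\|^2\leq c\|f(Z)\|^2$ whenever $\E f(Z)=0$.
\end{Lem}

The next lemma bounds a posterior covariance by a quantity that does not involve the dimension of $G$. Its proof is given in Appendix~\ref{app:replica}.

\begin{Lem}\label{lem:replica}
Let $\Pi$ be a function of $F$, let $O$ be independent of $F$ given $(G,\Pi)$, and let $\cU=(\Pi,O)$. Assume that the score of $G$ given $F$ is $\Sigma^{-1}(\E[m|G,F]-G)$, where $G$ and $m$ are square-integrable random vectors and $\Sigma\succ0$. Let $\bar m=\E[m|F]$. Then, for every square-integrable function $R$ of $F$,
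\begin{align}
|\langle G-\bar m,R\rangle_\cU|\leq2\Big(\|\Sigma^{-1/2}m\|_F^2+\|\Sigma^{-1/2}\bar m\|_\cU^2\Big)^{1/2}\|\Sigma^{1/2}R\|_\cU
\end{align}
\end{Lem}

\subsection{An Upper Bound on the Posterior Entropy}\label{sec:oneshot}

We treat a whole block as a single vector. In this subsection, $X$ is a Gaussian vector with any dimension, any mean, and covariance $K\succ0$. The $Y_\ell$ are given by (\ref{model}), and $U_\ell=f_\ell(Y_\ell)$ takes finitely many values. We fix reference matrices $0\preceq B_\ell\prec I$, set $J=K^{-1}+\sum_\ell H_\ell^\top B_\ell H_\ell$, and define
\begin{align}
\psi_\ell&=\E[N_\ell|X,U_\ell],&\bar V_\ell&=\psi_\ell+B_\ell H_\ell X,&\bar W&=\sum_\ell H_\ell^\top\bar V_\ell\\
\delta_\ell&=\E\,\KL\big(P_{N_\ell|X,U_\ell}\,\|\,\cN(\psi_\ell,I-B_\ell)\big),&\Delta_\ell&=\E[\psi_\ell\psi_\ell^\top]-B_\ell,&\Delta&=\sum_\ell H_\ell^\top\Delta_\ell H_\ell
\end{align}
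If $U_\ell$ were the output of the Gaussian test channel $B_\ell$, then $\delta_\ell$ and $\Delta_\ell$ would vanish, and $\bar V_\ell$ would be a linear function of $U_\ell$. For a general code, $\bar V_\ell$ plays the role of the quantization codeword.

We note two identities. Since $\mmse(N_\ell|X,U_\ell)=I-B_\ell-\Delta_\ell$, expanding $\delta_\ell$ gives
\begin{align}
I(Y_\ell;U_\ell|X)=r(B_\ell)+\tfrac12\tr\big((I-B_\ell)^{-1}\Delta_\ell\big)+\delta_\ell \label{id1}
\end{align}
The score of $X$ given $U$ is $\rho=-K^{-1}(X-\E X)+\sum_\ell H_\ell^\top\psi_\ell$. Given $X$, the $\psi_\ell$ are independent and have zero mean. Hence,
\begin{align}
\E[\rho\rho^\top]=J+\Delta \label{fisher}
\end{align}
which is the Fisher information identity underlying~\cite{EU}. Since $\bar W-\E[\bar W|U]=\rho+J(X-\E[X|U])$, Lemma~\ref{lem:score} yields
\begin{align}
\mmse(\bar W|U)=J\,\mmse(X|U)\,J-J+\Delta \label{id2}
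\end{align}

The Fisher information bounds $h(X|U)$ from below, whereas the converse needs a bound from above. The following proposition provides one. It is the main step of the paper.

\begin{Prop}\label{prop}
Let $s_\ell=\|H_\ell KH_\ell^\top\|_{\rm op}$ and $\eps\leq10^{-3}$. Assume that
\begin{align}
\max_\ell s_\ell\leq\eps,\qquad\sum_\ell s_\ell H_\ell^\top H_\ell\preceq\eps J \label{hyp}
\end{align}
Let the matrices $C_\ell$ and $\Psi_\ell\succeq0$ satisfy $C_\ell^\top C_\ell+\Psi_\ell\succeq I$, and set
\begin{align}
E_1=\Big\|\sum_\ell C_\ell\bar V_\ell\Big\|_U^2,\qquad E_2=\sum_\ell\|\Psi_\ell^{1/2}\psi_\ell\|^2,\qquad\delta=\sum_\ell\delta_\ell
\end{align}
Then, for all encoders,
\begin{align}
h(X|U)\leq\tfrac12\log|2\pi eJ^{-1}|-\tfrac12\tr(J^{-1}\Delta)+450\,\eps\,(E_1+E_2+2\delta) \label{key}
\end{align}
\end{Prop}

\subsection{Proof}

Let $B$ attain the minimum in (\ref{RQ}), and let $J=J(B)$. A minimizer exists because $r(B_\ell)\rightarrow\infty$ as $I-B_\ell$ becomes singular. The constraints $B_\ell\succeq0$ and $J(B)\succeq D^{-1}$ are linear matrix inequalities, and they are strictly feasible because $D\succ D_{\min}$. Hence, the KKT conditions hold, i.e., there are $\Lambda\succeq0$ and $\Psi_\ell\succeq0$ with
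\begin{align}
(I-B_\ell)^{-1}+H_\ell(J+Q)^{-1}H_\ell^\top&=H_\ell\Lambda H_\ell^\top+\Psi_\ell \label{kkt1}\\
\Psi_\ell B_\ell=0,\qquad\Lambda(J-D^{-1})&=0 \label{kkt2}
\end{align}
We set $C_\ell=\Lambda^{1/2}H_\ell^\top$, so that $C_\ell^\top C_\ell+\Psi_\ell\succeq I$ by (\ref{kkt1}).

Consider a code of length $n$. We write $X$ for the whole block, and let the single-letter matrices act on each sample. Let $\Theta$ be $Q^{1/2}X$ plus independent standard Gaussian noise. Given $\Theta$, the source is Gaussian with per-sample covariance $(K_X^{-1}+Q)^{-1}$. By (\ref{adm}), Proposition~\ref{prop} applies to this conditional law, with $J+Q$ in place of $J$. Conditioning on $\Theta$ does not change $P_{N_\ell|X,U_\ell}$. Thus, the conditional versions of $\Delta$, $\delta$, $E_2$ average to their unconditional values, and that of $E_1$ averages to at most $E_1$. We get
\begin{align}
h(X|U,\Theta)\leq\tfrac n2\log|2\pi e(J+Q)^{-1}|-\tfrac12\tr\big((J+Q)^{-1}\Delta\big)+\tfrac12(E_1+E_2)+\delta \label{cond}
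\end{align}
We also have $I(X;\Theta|U)\leq\frac n2\log|I+QD_n|$ by the maximum entropy bound. Consequently,
\begin{align}
n\sum_\ell R_\ell&\geq H(U)=h(X)-h(X|U,\Theta)-I(X;\Theta|U)+\sum_\ell I(Y_\ell;U_\ell|X)\\
&\geq nR_Q(D)+\frac12\Big(\tr(\Lambda\Delta)+\sum_\ell\tr(\Psi_\ell\Delta_\ell)-E_1-E_2\Big)-o(n) \label{almost}
\end{align}
where (\ref{almost}) uses (\ref{id1}), (\ref{cond}) and (\ref{kkt1}). By (\ref{kkt2}), we have $\sum_\ell\tr(\Psi_\ell\Delta_\ell)=E_2$ and $\tr(\Lambda(JDJ-J))=0$. Hence, (\ref{id2}) gives
\begin{align}
E_1=\tr(\Lambda\Delta)+n\,\tr\big(\Lambda(JD_nJ-J)\big)\leq\tr(\Lambda\Delta)+o(n) \label{E1}
\end{align}
The bracket in (\ref{almost}) is therefore at least $-o(n)$, which proves Theorem~\ref{thm:outer}.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

After an affine change of variables, we may assume that $X\sim\cN(0,I)$. Then, $J\succeq I$ and $s_\ell=\|H_\ell\|_{\rm op}^2$.

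First, we construct a version of the codeword that does not refer to $X$. We split the noise as $N_\ell=N_\ell'+N_\ell''$, with independent $\cN(0,I/2)$ terms, and define
\begin{align}
T_\ell=H_\ell X+N_\ell',\qquad\chi_\ell=2\E[N_\ell''|T_\ell,U_\ell],\qquad V_\ell=(I-\tfrac12B_\ell)\chi_\ell+B_\ell T_\ell
\end{align}
Here, $\chi_\ell$ is the gradient of $t\mapsto\log\Pr[U_\ell=u|T_\ell=t]$ at $(t,u)=(T_\ell,U_\ell)$. We set
\begin{align}
W=\sum_\ell H_\ell^\top V_\ell,\qquad v_\ell=\|V_\ell-\bar V_\ell\|,\qquad\nu^2=\eps\sum_\ell v_\ell^2
\end{align}

\begin{Lem}\label{lem:V}
We have $\E[V_\ell|X,U_\ell]=\bar V_\ell$ and $v_\ell^2\leq4\delta_\ell$.
\end{Lem}

Next, we give the decoder duplicates of some observations. Let $\tilde Y_\ell=H_\ell X+\tilde N_\ell$, with fresh standard Gaussian noises. For $A\subseteq\{1,\ldots,L\}$, let
\begin{align}
\cU_A=(U,\tilde Y_A),\qquad\Pi_{\ell,A}=(U_{-\ell},\tilde Y_A),\qquad J_A=J+\sum_{j\in A}H_j^\top H_j
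\end{align}
where $-\ell$ stands for all indices other than $\ell$. We track the quantities
\begin{align}
\tau_A=\|J_A^{-1/2}W\|_{\cU_A},\qquad\sigma_A^2=\sum_\ell s_\ell\|V_\ell\|_{\cU_A}^2,\qquad\gamma_A^2=\sum_\ell s_\ell\gamma_{\ell,A}^2
\end{align}
where $\gamma_{\ell,A}=\inf_g\|\bar V_\ell-g(\cU_A)\|_{(X,\Pi_{\ell,A})}$, with the infimum over square-integrable functions $g$. Thus, $\sigma_A$ measures how well the codewords can be decoded. The quantity $\gamma_A$ measures how well each can be decoded up to an offset that depends only on $X$ and the remaining data.

We let the duplicates arrive at independent exponential times with rates $\lambda_\ell=s_\ell/\eps\leq1$, and denote by $A_t$ the set that has arrived by time $t$. Adding observations at random, and comparing two samples of a posterior as in Lemma~\ref{lem:replica}, are devices familiar from Bayesian inference; see, e.g.,~\cite{Montanari}. Gaussian observation processes are used to study the deficit in the logarithmic Sobolev inequality in~\cite{ELS}.

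\begin{Lem}\label{lem:dup}
We have
\begin{align}
h(X|U)-\tfrac12\log|2\pi eJ^{-1}|+\tfrac12\tr(J^{-1}\Delta)&\leq\int_0^1\E\,\tau_{A_t}^2\,dt \label{dup1}\\
\int_0^1\E\,\gamma_{A_t}^2\,dt&\leq5.5\,\eps\,(E_1+E_2) \label{dup2}
\end{align}
\end{Lem}

\begin{Lem}\label{lem:tau}
For every $A$, we have $\tau_A\leq1.74\,\sigma_A+3.73\,\nu$.
\end{Lem}

\begin{Lem}\label{lem:sigma}
For every $A$, we have $\sigma_A\leq2.02\,\gamma_A+2.7\,\nu+0.17\,\tau_A$.
\end{Lem}

These four lemmas are proved in Appendices~\ref{app:V}--\ref{app:two}. Substituting Lemma~\ref{lem:sigma} into Lemma~\ref{lem:tau} gives $\tau_A\leq5\gamma_A+12\nu$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:V},
\begin{align}
\tau_A^2\leq(25\cdot5.5+144\cdot2)\Big(\frac{\gamma_A^2}{5.5}+\frac{\nu^2}2\Big)\leq450\Big(\frac{\gamma_A^2}{5.5}+2\eps\delta\Big)
\end{align}
Using this in (\ref{dup1}), and then using (\ref{dup2}), we obtain (\ref{key}).

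\section{Generalization of the Results}

First, we consider other tangent hyperplanes of $\mathcal{R}(D)$. Let $\mu_1\geq\cdots\geq\mu_L>0$ and $\mu_{L+1}=0$, and let $J_k(B)=K_X^{-1}+\sum_{j>k}H_j^\top B_jH_j$.

\begin{Theo}\label{thm:weighted}
If $Q=0$ is $\eps$-admissible for $\eps=10^{-3}\mu_L/\mu_1$, then
\begin{align}
\min_{\mathcal{R}(D)}\sum_\ell\mu_\ell R_\ell=\min_{B\in\cB(D)}~\sum_{k=1}^L\frac{\mu_k-\mu_{k+1}}2\log\frac{|J(B)|}{|J_k(B)|}+\sum_\ell\mu_\ell\,r(B_\ell) \label{weighted}
\end{align}
\end{Theo}

The right-hand side is attained at a vertex of the Berger-Tung region~\cite{EU}. For the converse, we fix a minimizer $B$. Weighting the bounds $n\sum_{\ell\leq k}R_\ell\geq H(U_{\leq k}|U_{>k})$ by $\mu_k-\mu_{k+1}$ gives
\begin{align}
n\sum_\ell\mu_\ell R_\ell\geq\sum_k(\mu_k-\mu_{k+1})h(X|U_{>k})-\mu_1h(X|U)+\sum_\ell\mu_\ell I(Y_\ell;U_\ell|X) \label{wsum}
\end{align}
A vector with conditional Fisher information matrix $\mathcal{J}$ has conditional entropy at least $\frac12\log|2\pi e\mathcal{J}^{-1}|$~\cite{DCT}, \cite[Lemma 2]{EU}. By (\ref{fisher}) and the concavity of $\log|\cdot|$, we get
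\begin{align}
h(X|U_{>k})\geq\tfrac n2\log|2\pi eJ_k^{-1}|-\tfrac12\sum_{j>k}\tr\big(H_jJ_k^{-1}H_j^\top\Delta_j\big) \label{stam}
\end{align}
When (\ref{stam}), (\ref{id1}) and (\ref{key}) are used in (\ref{wsum}), the terms linear in the $\Delta_\ell$ add up to $\frac12\sum_\ell\tr(M_\ell\Delta_\ell)$, where
\begin{align}
M_\ell=\mu_\ell(I-B_\ell)^{-1}+H_\ell\Big(\mu_1J^{-1}-\sum_{k<\ell}(\mu_k-\mu_{k+1})J_k^{-1}\Big)H_\ell^\top
\end{align}
This is twice the gradient of the cost in (\ref{weighted}). Hence, the KKT conditions give $M_\ell=H_\ell\Lambda H_\ell^\top+\Psi_\ell$ together with (\ref{kkt2}). As in (\ref{E1}), with $C_\ell=\Lambda^{1/2}H_\ell^\top$, the linear terms are at least $\frac12(E_1+E_2)-o(n)$. Since $J_k^{-1}\preceq K_X$, we have $M_\ell\succeq(\mu_L-\eps\mu_1)I=0.999\mu_LI$. Thus, Proposition~\ref{prop} applies after rescaling $C_\ell$ and $\Psi_\ell$. Its error term, multiplied by $\mu_1$, is
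\begin{align}
450\eps\mu_1\Big(\frac{E_1+E_2}{0.999\mu_L}+2\delta\Big)\leq\frac12(E_1+E_2)+\sum_\ell\mu_\ell\delta_\ell
\end{align}
It is absorbed by the linear terms and by the $\delta_\ell$ in (\ref{id1}), which proves Theorem~\ref{thm:weighted}.

Next, we consider multi-terminal source coding, where the decoder reconstructs the observations themselves. For individual distortion constraints, a weak-dependence result is given in~\cite{WC14}. The threshold below is uniform in the number of terminals, their dimensions and the distortion levels, and the constraints may couple the terminals.

\begin{Cor}
Let $Y=(Y_1,\ldots,Y_L)$ be jointly Gaussian, normalized so that each $Y_\ell$ has identity covariance. If $\|K_Y-I\|_{\rm op}\leq1/2500$, the Gaussian Berger-Tung scheme is sum-rate optimal under every covariance constraint $D_Y\succ0$ on $Y$, and under every collection of mean square error constraints on linear functions of $Y$.
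\end{Cor}

Let $\eta=1/2500$ and $H=\big((1-2\eta)^{-1}K_Y-I\big)^{1/2}$, which is invertible. Then, $Y/\sqrt{1-2\eta}$ has the form $HX+N$ with $K_X=I$. We have $s_\ell=2\eta/(1-2\eta)<10^{-3}$ and $H^\top H\preceq I$, so $Q=0$ is admissible for every $D$. Writing $\E[X|Y]=PY$ with $P$ invertible, we have $\mmse(X_i|U)=D_{\min}+P\,\mmse(Y_i|U)P^\top$ at each time $i$. Hence, the first claim follows from Theorem~\ref{thm:outer}. For the second claim, we pass to a subsequence of codes whose error covariances converge. The limit is positive definite because the rates are finite, and we apply the first claim to it.

\section{Conclusions}

We determined the sum-rate of the vector Gaussian CEO problem for noisy agents, without requiring the distortion constraint to be met with equality. For agents of small SNR $s$, the Gaussian Berger-Tung scheme is optimal for all models and distortions as long as the number of agents is below a constant times $1/s^2$, and a counter-example shows that this order is exact. At arbitrary SNR, the same converse gives the sum-rate within a vanishing gap for many agents and small distortion. The best constants, and the tangent hyperplanes with very unbalanced weights, are not settled here.

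\appendix

\section{Proof of Lemma~\ref{lem:replica}}\label{app:replica}

Let $a=\|\Sigma^{-1/2}m\|_F$ and $b=\|\Sigma^{-1/2}\bar m\|_\cU$. Lemma~\ref{lem:score} gives $\E[G|F]=\bar m$, and Lemma~\ref{lem:lsi} gives
\begin{align}
\eta=\E\,\KL\big(P_{G|F}\,\|\,\cN(\bar m,\Sigma)\big)\leq a^2/2
\end{align}
In particular, $I(G;F|\Pi)$ is finite. Let $(G',F')$ be a conditionally independent copy of $(G,F)$ given $\cU$, and let $\bar m'$ and $R'$ be the corresponding functions of $F'$. The variable $\Pi$ is a function of $F'$ as well. By the assumption on $O$, the variable $F'$ is independent of $(G,F)$ given $(G',\Pi)$. Hence,
\begin{align}
I(G,F;F'|\Pi)\leq I(G';F'|\Pi)=I(G;F|\Pi) \label{dp}
\end{align}
Let $\tilde G$ be drawn from $P_{G|F}$, independently of $F'$ given $F$. Then,
\begin{align}
I(G;F'|F)&=I(G,F;F'|\Pi)-I(F;F'|\Pi)\\
&\leq I(\tilde G;F|\Pi)-I(\tilde G;F'|\Pi)=I(\tilde G;F|F') \label{dp2}\\
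&\leq\E\,\KL\big(P_{G|F}\,\|\,\cN(\bar m',\Sigma)\big)=\eta+\tfrac12\|\Sigma^{-1/2}(\bar m-\bar m')\|^2=\eta+b^2
\end{align}
where (\ref{dp2}) is due to (\ref{dp}) and data processing. It follows that
\begin{align}
\E\,\KL\big(P_{G|F,F'}\,\|\,\cN(\bar m,\Sigma)\big)=\eta+I(G;F'|F)\leq a^2+b^2
\end{align}
By Lemma~\ref{lem:lsi}, $\|\Sigma^{-1/2}\E[G-\bar m|F,F']\|^2\leq2(a^2+b^2)$. Finally, we have
\begin{align}
\langle G-\bar m,R\rangle_\cU=\E\big[(G-\bar m)^\top(R-R')\big],\qquad\|\Sigma^{1/2}(R-R')\|^2=2\|\Sigma^{1/2}R\|_\cU^2
\end{align}
Conditioning on $(F,F')$ and using the Cauchy-Schwarz inequality completes the proof.

\section{Proof of Lemma~\ref{lem:V}}\label{app:V}

We drop the index $\ell$. By symmetry, $\E[N'|X,U]=\E[N''|X,U]=\psi/2$. Also, $\chi=2\E[N''|X,T,U]$. Hence, $\E[\chi|X,U]=\psi$, and $\E[V|X,U]=(I-B/2)\psi+B(HX+\psi/2)=\bar V$.

Next, we condition on $(X,U)$. We have $2N'=N+(N'-N'')$, where $N'-N''$ is standard Gaussian and independent of $(X,N)$. We pass both the true law of $N$ and the reference law $\cN(\psi,I-B)$ through this channel. By the chain rule, $\delta_\ell$ is at least the expected divergence between the two resulting laws of $N$ given $N'$. The true one has mean $N'+\chi/2$. The reference one is Gaussian, with mean $(2I-B)^{-1}(\psi+2(I-B)N')$ and covariance $(I-B)(2I-B)^{-1}$. The two means differ by $(2I-B)^{-1}(V-\bar V)$. Lemma~\ref{lem:lsi} then gives
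\begin{align}
\delta_\ell\geq\tfrac12\big\|[(I-B)(2I-B)]^{-1/2}(V-\bar V)\big\|^2\geq v_\ell^2/4
\end{align}

\section{Proof of Lemma~\ref{lem:dup}}\label{app:dup}

\subsection{Proof of (\ref{dup1})}

Let $\Gamma(A)=h(X|\cU_A)-\frac12\log|2\pi eJ_A^{-1}|+\frac12\tr(J_A^{-1}\Delta)$ and $\Omega_A=\mmse(\bar W|\cU_A)$. Since $\bar W=\E[W|X,\cU_A]$, we have $\Omega_A\preceq\mmse(W|\cU_A)$. Applying (\ref{id2}) conditionally on $\tilde Y_A$ and averaging, we get
\begin{align}
\mmse(X|\cU_A)=J_A^{-1}+J_A^{-1}(\Omega_A-\Delta)J_A^{-1} \label{mmseA}
\end{align}
The maximum entropy bound and the tangent of $\log|\cdot|$ at $J_A^{-1}$ give
\begin{align}
\Gamma(A)\leq\tfrac12\tr(J_A^{-1}\Omega_A)\leq\tfrac12\tau_A^2 \label{G1}
\end{align}
Next, let $\ell\notin A$ and $S=I+H_\ell J_A^{-1}H_\ell^\top$. The matrix inversion lemma gives
\begin{align}
\Gamma(A)-\Gamma(A\cup\{\ell\})&=I(X;\tilde Y_\ell|\cU_A)-\tfrac12\log|S|+\tfrac12\tr\big(S^{-1}H_\ell J_A^{-1}\Delta J_A^{-1}H_\ell^\top\big)\\
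&\leq\tfrac12\tr\big(S^{-1}H_\ell J_A^{-1}\Omega_AJ_A^{-1}H_\ell^\top\big)\leq\tfrac12\|H_\ell J_A^{-1}W\|_{\cU_A}^2 \label{G2}
\end{align}
where we used $I(X;\tilde Y_\ell|\cU_A)\leq\frac12\log|I+H_\ell\,\mmse(X|\cU_A)H_\ell^\top|$, the tangent of $\log|\cdot|$ at $S$, and (\ref{mmseA}). By (\ref{hyp}), $\sum_\ell\lambda_\ell H_\ell^\top H_\ell\preceq J_A$. Thus, (\ref{G2}) implies $-\frac d{dt}\E\,\Gamma(A_t)\leq\frac12\E\,\tau_{A_t}^2$. With (\ref{G1}), we obtain
\begin{align}
\Gamma(\emptyset)\leq\tfrac12\E\,\tau_{A_1}^2+\tfrac12\int_0^1\E\,\tau_{A_t}^2\,dt
\end{align}
Since $\tau_A$ decreases as $A$ grows, (\ref{dup1}) follows.

\subsection{Proof of (\ref{dup2})}

Let $\Phi(X,U)=\sum_jC_j(\bar V_j-\E[\bar V_j|U])$, so that $\|\Phi\|^2=E_1$. The messages are independent given $X$. Hence, conditionally on $X$, we have the orthogonal Hoeffding decomposition~\cite{ES}
\begin{align}
\Phi=\sum_{S\subseteq\{1,\ldots,L\}}\Phi_S(X,U_S)
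\end{align}
in which $\Phi_S$ has zero mean in each $U_j$, $j\in S$, when the other arguments are fixed.

We fix $\ell$ and $A$. For each $j\in A\setminus\{\ell\}$, we may either keep $U_j$ or replace it by $f_j(\tilde Y_j)$. Let $\Phi^*$ be the average of $\Phi$ over all such choices. It has the form
\begin{align}
\Phi^*=C_\ell\bar V_\ell-g(\cU_A)+\textrm{a function of }(X,\Pi_{\ell,A})
\end{align}
The averaging turns $\Phi_S$ into the mean of $2^{|S\cap A\setminus\{\ell\}|}$ terms of equal norm, and all of these terms, for all $S$, are orthogonal. Subtracting the conditional mean given $(X,\Pi_{\ell,A})$ removes exactly those with $\ell\notin S$. Thus,
\begin{align}
\|C_\ell\bar V_\ell-g(\cU_A)\|_{(X,\Pi_{\ell,A})}^2=\sum_{S\ni\ell}2^{-|S\cap A\setminus\{\ell\}|}\|\Phi_S\|^2
\end{align}
We also have $\|\Psi_\ell^{1/2}\bar V_\ell\|_{(X,\Pi_{\ell,A})}=\|\Psi_\ell^{1/2}\psi_\ell\|$. Since $C_\ell^\top C_\ell+\Psi_\ell\succeq I$, the matrix obtained by stacking $C_\ell$ and $\Psi_\ell^{1/2}$ has a left inverse of norm at most one. Applying it, we get
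\begin{align}
\gamma_{\ell,A}^2\leq\sum_{S\ni\ell}2^{-|S\cap A\setminus\{\ell\}|}\|\Phi_S\|^2+\|\Psi_\ell^{1/2}\psi_\ell\|^2 \label{gam}
\end{align}
Let $p_j(t)=(1+e^{-\lambda_jt})/2$. For $t\leq1$, we have $\lambda_\ell\leq-2e\,p_\ell'(t)$. Hence, for every $S$,
\begin{align}
\int_0^1\sum_{\ell\in S}\lambda_\ell\,\E\,2^{-|S\cap A_t\setminus\{\ell\}|}\,dt=\int_0^1\sum_{\ell\in S}\lambda_\ell\prod_{j\in S\setminus\{\ell\}}p_j\,dt\leq-2e\int_0^1\Big(\prod_{j\in S}p_j\Big)'dt\leq2e
\end{align}
Multiplying (\ref{gam}) by $s_\ell=\eps\lambda_\ell$, summing and integrating gives the bound $\eps(2eE_1+E_2)$, which implies (\ref{dup2}).

\section{Proofs of Lemmas~\ref{lem:tau} and~\ref{lem:sigma}}\label{app:two}

We fix $A$, and write $\cU,\tau,\sigma,\gamma$ without the subscript $A$.

\subsection{Auxiliary Observations}

We need a variable that reveals $V_\ell$ as well as $X$ does, but that would tell the decoder nothing more about $X$ under the reference test channel. With fresh independent noises $G_\ell\sim\cN(0,I/4)$, we define
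\begin{align}
Z_\ell=T_\ell-(I-\tfrac12B_\ell)H_\ell X+G_\ell,\quad\hat V_\ell=\E[V_\ell|U_\ell,Z_\ell],\quad\xi_\ell=V_\ell-\hat V_\ell,\quad\xi=\sum_\ell H_\ell^\top\xi_\ell
\end{align}
We claim that
\begin{align}
\|\xi_\ell\|\leq v_\ell,\qquad\|J_A^{-1/2}\xi\|^2\leq7\nu^2 \label{xi}
\end{align}
The covariance of $T_\ell-Z_\ell$ is at most $(s_\ell+\frac14)I$, so $\mmse(T_\ell|Z_\ell)\preceq I/2=\mmse(T_\ell|X)$. Hence, as a Gaussian observation of $T_\ell$, the vector $X$ is a stochastically degraded version of $Z_\ell$. Since $U_\ell$ is generated from $T_\ell$ and independent noise, and $V_\ell$ is a function of $(T_\ell,U_\ell)$, we get $\|\xi_\ell\|\leq\|V_\ell\|_{(X,U_\ell)}=v_\ell$.

For the second claim, we note that $(T_\ell,Z_\ell)$ adds at most $2s_\ell I+4s_\ell I$ to the inverse covariance of $X$. The vector $\xi_\ell$ has zero mean, and is a function of $(T_\ell,Z_\ell,N_\ell'')$. By Lemma~\ref{lem:geb}, $\bar\xi_\ell=\E[\xi_\ell|X]$ satisfies $\|\bar\xi_\ell\|^2\leq6s_\ell v_\ell^2$. The $\xi_\ell$ are independent given $X$, so
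\begin{align}
\|J_A^{-1/2}\xi\|^2\leq\sum_\ell s_\ell\|\xi_\ell-\bar\xi_\ell\|^2+\Big\|J^{-1/2}\sum_\ell H_\ell^\top\bar\xi_\ell\Big\|^2\leq\nu^2+\eps\sum_\ell\frac{\|\bar\xi_\ell\|^2}{s_\ell}\leq7\nu^2
\end{align}
where the middle step is due to (\ref{hyp}). This proves (\ref{xi}).

Next, we compute a directional derivative. Let $\theta=\sum_{j\in A}H_j^\top\tilde Y_j$ and $Q_A=\sum_{j\in A}H_j^\top H_j$. For a set $S$ of agents, the log-density of $(X,T_S)$ given $(\tilde Y_A,U_S,Z_S)$ is, up to a constant,
\begin{align}
\theta^\top x-\tfrac12x^\top(I+Q_A)x+\sum_{j\in S}\Big(\log\Pr[u_j|t_j]-\|t_j-H_jx\|^2-2\|z_j-t_j+(I-\tfrac12B_j)H_jx\|^2\Big)
\end{align}
We move $x$ in a direction $a$, and each $t_j$ in the direction $(I-\frac12B_j)H_ja$. The terms with $z_j$ stay constant. The derivative, evaluated at $(X,T_S)$, is
\begin{align}
a^\top\Big[\theta+\sum_{j\in S}H_j^\top V_j-\Big(I+Q_A+\sum_{j\in S}H_j^\top B_jH_j\Big)X\Big] \label{dir}
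\end{align}
This formula holds for every choice of $A$ and $S$.

\subsection{Proof of Lemma~\ref{lem:tau}}

We use Lemma~\ref{lem:replica} with $G=X$, $F=(U_\ell,Z_\ell)$, $\Pi=U_\ell$ and $O=(U_{-\ell},\tilde Y_A)$. By Lemma~\ref{lem:score} and (\ref{dir}), taken with $S=\{\ell\}$ and without duplicates, the assumption on the score holds with $\Sigma=(I+H_\ell^\top B_\ell H_\ell)^{-1}$ and $m=\Sigma H_\ell^\top V_\ell$. We take $R=H_\ell^\top\hat V_\ell=\Sigma^{-1}\bar m$. By (\ref{xi}), the numbers $a=\|\Sigma^{-1/2}m\|_F$ and $b=\|\Sigma^{-1/2}\bar m\|_\cU$ satisfy $a^2\leq s_\ell v_\ell^2$ and $b^2\leq s_\ell(\|V_\ell\|_\cU+v_\ell)^2$. Thus,
\begin{align}
\langle X,H_\ell^\top\hat V_\ell\rangle_\cU\leq b^2+2b\sqrt{a^2+b^2}\leq3b^2+a^2
\end{align}
Summing over $\ell$ gives $\langle X,W-\xi\rangle_\cU\leq3(\sigma+\nu)^2+\nu^2$.

On the other hand, Lemma~\ref{lem:score} and (\ref{dir}) with $S=\{1,\ldots,L\}$ show that $X-J_A^{-1}(\theta+W)$ has zero mean given $(\cU,Z_1,\ldots,Z_L)$. The vector $W-\xi$ is a function of these variables, and $\theta$ is a function of $\cU$. Hence, by (\ref{xi}),
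\begin{align}
\langle X,W-\xi\rangle_\cU=\langle J_A^{-1}W,W-\xi\rangle_\cU\geq\tau^2-\sqrt7\,\nu\tau
\end{align}
Combining the two bounds, we get $(\tau-\sqrt7\nu/2)^2\leq3(\sigma+\nu)^2+11\nu^2/4$. Therefore, $\tau\leq\sqrt3\,\sigma+\frac12(\sqrt7+\sqrt{23})\nu$, which proves the lemma.

\subsection{Proof of Lemma~\ref{lem:sigma}}

We fix $\ell$, and write $H=H_\ell$, $B=B_\ell$ and $\Pi=\Pi_{\ell,A}$. We define
\begin{align}
J_-=J_A-H^\top BH,\quad\Upsilon=HJ_-^{-1}H^\top,\quad\Sigma=\tfrac12I+\Upsilon,\quad m=HJ_-^{-1}(\theta+W-H^\top V_\ell)
\end{align}
Since $J_-\succeq I$, we have $\Upsilon\preceq\eps I$. With a fresh noise $\hat N\sim\cN(0,\frac12I-2\Upsilon^2)$, let
\begin{align}
\hat T=HX-2\Upsilon N_\ell'+\hat N,\qquad F=(\Pi,Z_{-\ell},\hat T)
\end{align}
Then, $(\hat T,X,\Pi)$ has the same law as $(T_\ell,X,\Pi)$. We show first that, given $\cU$, the codeword $V_\ell$ is nearly uncorrelated with every function of $F$. We then show that it is close to one such function.

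Consider the log-density of $(X,T_1,\ldots,T_L)$ given $F$. We move $t_\ell$ in a direction $y$, and move $x$ and $t_{-\ell}$ as in (\ref{dir}), with $a=J_-^{-1}H^\top\Sigma^{-1}y$. Then, $Hx$ moves by $\Upsilon\Sigma^{-1}y$, and $t_\ell-Hx$ moves by $\frac12\Sigma^{-1}y$. The likelihood of $\hat T$ therefore stays constant. By (\ref{dir}), the derivative is
\begin{align}
y^\top\Sigma^{-1}(m-HX)-y^\top\Sigma^{-1}N_\ell'=y^\top\Sigma^{-1}(m-T_\ell)
\end{align}
Hence, Lemma~\ref{lem:replica} applies with $G=T_\ell$ and $O=U_\ell$. If we also condition on $U_\ell$, the derivative gains the term $y^\top\chi_\ell$, so Lemma~\ref{lem:score} gives $\E[\chi_\ell-\Sigma^{-1}(T_\ell-m)|F,U_\ell]=0$. With $P=(I-\frac12B)\Sigma^{-1}+B=(I+B\Upsilon)\Sigma^{-1}$, it follows that, for every square-integrable function $R$ of $F$,
\begin{align}
\langle V_\ell,R\rangle_\cU=\langle T_\ell-\bar m,P^\top R\rangle_\cU+\langle\bar m-m,P^\top R\rangle_\cU+\langle Bm,R\rangle_\cU \label{three}
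\end{align}

Let $\alpha=\|m\|_F$ and $\beta=\|m\|_\cU$. Since $\Sigma\succeq I/2$, we have $\|\Sigma^{-1/2}m\|_F\leq\sqrt2\alpha$, $\|\Sigma^{-1/2}\bar m\|_\cU\leq\sqrt2(\alpha+\beta)$, $\|P\Sigma^{1/2}\|_{\rm op}\leq\sqrt2(1+\eps)$ and $\|P\|_{\rm op}\leq2(1+\eps)$. We bound the first term of (\ref{three}) by Lemma~\ref{lem:replica}, and the other two by the Cauchy-Schwarz inequality. This gives
\begin{align}
|\langle V_\ell,R\rangle_\cU|\leq\omega_\ell\|R\|_\cU,\qquad\omega_\ell=(1+\eps)(4\sqrt2+2)\alpha+(5+4\eps)\beta \label{orth}
\end{align}
We note that $HJ_-^{-1}=(I+\Upsilon B)HJ_A^{-1}$, and that $\theta$ and $\hat V_j$, $j\neq\ell$, are functions of $F$. Hence, $\alpha\leq(1+\eps)(\|HJ_A^{-1}\xi\|+\eps v_\ell)$ and $\beta\leq(1+\eps)(\|HJ_A^{-1}W\|_\cU+\eps\|V_\ell\|_\cU)$, so that
\begin{align}
\omega_\ell\leq8\big(\|H_\ell J_A^{-1}\xi\|+\eps v_\ell\big)+5.1\big(\|H_\ell J_A^{-1}W\|_\cU+\eps\|V_\ell\|_\cU\big) \label{omega}
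\end{align}

Next, we choose $R$. For a square-integrable $g$, let $\zeta=V_\ell-g(\cU)$ and $\varphi(T_\ell,\Pi)=\E[\zeta|T_\ell,\Pi]=\E[\zeta|T_\ell,X,\Pi]$. We take $R=\varphi(\hat T,\Pi)$. By the equality of laws noted above and Jensen's inequality, both $\zeta$ and $R$ are within $\|\zeta\|_{(X,\Pi)}$ of $\E[\zeta|X,\Pi]$. Thus,
\begin{align}
\|V_\ell-R\|_\cU\leq\|\zeta-R\|\leq2\|\bar V_\ell-g(\cU)\|_{(X,\Pi)}+2v_\ell
\end{align}
By (\ref{orth}), we have
\begin{align}
\|V_\ell\|_\cU^2=\|V_\ell-R\|_\cU^2+2\langle V_\ell,R\rangle_\cU-\|R\|_\cU^2\leq\|V_\ell-R\|_\cU^2+\omega_\ell^2
\end{align}
Minimizing over $g$, we get $\|V_\ell\|_\cU\leq2\gamma_{\ell,A}+2v_\ell+\omega_\ell$.

Finally, we take the Euclidean norm over $\ell$ with the weights $s_\ell$. Using (\ref{omega}), (\ref{xi}) and $\sum_\ell s_\ell H_\ell^\top H_\ell\preceq\eps J_A$, we obtain
\begin{align}
\sigma\leq2\gamma+2\nu+8(\sqrt{7\eps}+\eps)\nu+5.1(\sqrt\eps\,\tau+\eps\sigma)
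\end{align}
For $\eps\leq10^{-3}$, this implies $\sigma\leq2.02\gamma+2.7\nu+0.17\tau$, which proves the lemma.

\end{document}
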